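\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\NCR}{NCR}
\DeclareMathOperator{\st}{st}

\title{Traceable $\Delta^0_2$ sets are $\NCR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Reimann and Slaman \cite{RS} asked which infinite binary sequences can
be made random by a suitable choice of continuous measure.
Montalb\'an and Slaman \cite{MS} proved that no $K$-trivial sequence
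can. We weaken the hypothesis of their theorem, strengthen its
conclusion, and show that the problem changes character immediately
beyond the $\Delta^0_2$ sets.

\subsection{Continuous measures and complex sequences}

We first fix terminology. Standard facts on computability and
randomness are used as in \cite{Nies}.

\begin{notation}\leavevmode
\begin{itemize}
\item $C$ is plain Kolmogorov complexity, $K$ is prefix-free
  complexity, and $K^Z$ is prefix-free complexity relative to $Z$.
  A function $p$ \emph{dominates} $q$ if $p(n)\geq q(n)$ for almost
  all $n$, that is, for all but finitely many $n$.
\item Fix a computable one-to-one enumeration $e_0,e_1,\dots$ of $0'$.
  Let $b(n)$ be the least $s$ such that $e_t\geq n$ for all $t\geq s$.
  Any function dominating $b$ computes $0'$.
\item Fix $f\leq_T0''$ such that any function dominating $f$ computes
  $0''$. For example, add to $b$ the corresponding function for an
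  enumeration of $0''$ relative to $0'$.
\end{itemize}
\end{notation}

\begin{definition}
A \emph{representation} of a probability measure $\mu$ on $2^\om$ is an
oracle $m$ giving arbitrarily precise rational bounds on the measure of
each basic open set. A sequence $X$ is \emph{$1$-random relative to
$m$} if $X\notin\bigcap_nV_n$ whenever the sets $V_n$ are uniformly
$\Sigma^{0,m}_1$ and $\mu(V_n)\leq2^{-n}$. The class $\NCR_1$ consists
of the sequences which are not $1$-random relative to any
representation of any continuous measure.
\end{definition}

We will handle $\NCR_1$ through a relativized form of a notion due to
Kjos-Hanssen, Merkle and Stephan \cite{KMS}.

\begin{definition}
$X$ is \emph{$Z$-complex} if there is a function $h\leq_TZ$ such that
$K^Z(X\upto h(n))\geq n$ for almost all $n$. Equivalently,
$K^Z(X\upto n)$ is bounded from below by an unbounded nondecreasing
$Z$-computable function.
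\end{definition}

\begin{theorem}[Simpson and Stephan \cite{SS}; see also Reimann
\cite{Reimann}]\label{thm:SS}
$X\notin\NCR_1$ if and only if $X$ is $Z$-complex for some $Z$.
\end{theorem}

\begin{lemma}\label{lem:basic}
Let $p$ be a $Z$-computable function.
\begin{enumerate}
\item If $\ell\geq p(n)$, then
  $K^Z(X\upto p(n))\leq K^Z(X\upto\ell)+O(\log n)$.
\item If $X$ is $Z$-complex, there is a strictly increasing $h\leq_TZ$
  such that $K^Z(X\upto h(n))\geq3n$ for almost all $n$.
\item Suppose that $Z$ computes $X\upto n$ uniformly from $n$ and
  $Y\upto p(n)$. If $X$ is $Z$-complex, then so is $Y$. In particular,
  $\NCR_1$ is closed downward under weak truth-table reducibility.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), describe $n$ and truncate. For (2), let $h_0$ witness that $X$
is $Z$-complex, take a strictly increasing $h\leq_TZ$ with
$h(n)\geq h_0(4n)$, and apply (1). With this $h$, the hypothesis of (3)
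gives $K^Z(Y\upto p(h(n)))\geq3n-O(\log n)$.
\end{proof}

Every member of $\NCR_1$ is hyperarithmetic \cite{RS}. Kjos-Hanssen and
Montalb\'an observed that $\NCR_1$ contains every \emph{ranked} set,
that is, every member of a countable $\Pi^0_1$ class. Consequently, each
hyperarithmetic set is computable from a member of $\NCR_1$; see
\cite{RS}. The strongest extension of \cite{MS} known to us is the
following.

\begin{theorem}[Barmpalias, Greenberg, Montalb\'an and Slaman
\cite{BGMS}]\label{thm:BGMS}
If $X$ is computable from a Turing incomplete c.e.\ set, then
$X\in\NCR_1$.
\end{theorem}

Li and Reimann \cite{LR} showed that every $\Delta^0_2$ degree meets
$\NCR_1$. They ask which degrees are contained in $\NCR_1$, and which
degrees meet it. An older problem of Reimann and Slaman, recorded in
\cite{MS}, asks for a natural $\Pi^1_1$-norm on $\NCR_1$, and for its
relation to the level at which a set appears in the hyperarithmetic
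hierarchy. As reported there, they showed that membership in $\NCR_1$
is an arithmetic condition on $\Delta^0_2$ sets.

\subsection{\texorpdfstring{$K$}{K}-triviality and traceability}

Recall that $X$ is \emph{$K$-trivial} if $K(X\upto n)\leq K(n)+O(1)$.
We will use only a weak consequence of this property.

\begin{definition}
$A$ is \emph{traceable} if for every total function $g\leq_TA$ there
are a uniformly c.e.\ sequence of sets $(S_n)$ and a computable
function $p$ such that $g(n)\in S_n$ and $|S_n|\leq p(n)$ for all $n$.
Equivalently, for every such $g$, $K(g(n))$ has a computable upper
bound.
\end{definition}

The bound is allowed to depend on $g$. When one bound serves for all
$g$, $A$ is \emph{c.e.\ traceable}. When every partial $A$-computable
function has a trace as above, $A$ is \emph{jump traceable}. We have
\[
K\text{-trivial}\ \Rightarrow\ \text{jump traceable}\ \Rightarrow\
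\text{c.e.\ traceable}\ \Rightarrow\ \text{traceable},
\]
and the $K$-trivial sets are $\Delta^0_2$; see \cite{Nies}. The
traceable $\Delta^0_2$ sets also include the \emph{totally $\om$-c.a.}\
sets. These are the sets $A$ such that each total $g\leq_TA$ has a
computable approximation with a computably bounded number of changes.
Our examples will come from the next theorem.

\begin{theorem}[Nies \cite{Nies06}]\label{thm:perfect}
There is a nonempty perfect $\Pi^0_1$ class of jump traceable sets.
\end{theorem}

\subsection{\texorpdfstring{$X$ is traceable and $\Delta^0_2$ implies
$X\in\NCR_1$}{Traceable and Delta-2 implies NCR-1}}

The main theorem, Theorem~\ref{thm:main}, is a criterion for membership
in $\NCR_1$ in terms of computable approximations. One of its special
cases is Theorem~\ref{thm:BGMS}. Another is the following.

\begin{theorem}\label{thm:traceable}
Let $X$ be computable from a traceable $\Delta^0_2$ set. Then
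$X\in\NCR_1$. Moreover, $X\oplus Y\in\NCR_1$ for every $Y\in\NCR_1$.
\end{theorem}

Both assertions go beyond Theorem~\ref{thm:BGMS}. The first applies to
sets which lie below no incomplete c.e.\ set. The second is false under
the hypothesis of Theorem~\ref{thm:BGMS}, and to our knowledge it is new
even for $K$-trivial $X$.

Two results on c.e.\ degrees are close to Theorem~\ref{thm:traceable}.
Barmpalias, Downey and Greenberg \cite{BDG} showed that every set in a
totally $\om$-c.a.\ c.e.\ degree is wtt-reducible to a ranked set. With
Lemma~\ref{lem:basic}(3), this yields the first assertion for those
degrees. Downey and Ng \cite{DN} showed that totally $\om$-c.a.\
wtt-degrees cannot be cupped to the complete wtt-degree, which is an
analogue of the second assertion.

In Section~\ref{sec:beyond} we prove that membership in $\NCR_1$ is
already $\Pi^1_1$-complete for $\Delta^0_3$ sets. Hence no
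$\Pi^1_1$-norm on $\NCR_1$ can be bounded in terms of the
hyperarithmetic level, which gives a negative answer to that part of the
problem of Reimann and Slaman. We also show that the degrees contained
in $\NCR_1$ have no hyperarithmetic upper bound, and that both
properties considered by Li and Reimann are $\Pi^1_1$-complete for
arithmetic degrees. We do not obtain an exact description of the
$\Delta^0_2$ degrees contained in $\NCR_1$.

\section{The Main Theorem}

\begin{definition}
Let $(X_s)$ be a computable approximation to $X$, and let
$F\colon\om\to\om$. A number $n$ is an \emph{$F$-recovery point} if for
every $t\geq n$ with $X_t\upto n\neq X\upto n$, there is an $s>t$ such
that
\[
X_s\upto n=X\upto n\qquad\text{and}\qquad K(X\upto s)\leq F(t).
\]
\end{definition}

Thus each error below $n$ is corrected, perhaps only temporarily, before
$X$ has gained much complexity.

\begin{theorem}\label{thm:main}
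Let $(X_s)$ be a computable approximation to $X$, and let $F$ be
computable.
\begin{enumerate}
\item[(a)] If there are infinitely many $F$-recovery points, then
  $X\in\NCR_1$.
\item[(b)] If almost every number is an $F$-recovery point, then
  $X\oplus Y\in\NCR_1$ for every $Y\in\NCR_1$.
\end{enumerate}
\end{theorem}

Comparing a witness to randomness with the convergence of an
approximation is an idea of Reimann and Slaman; see \cite{MS}. The
search for an interval on which the approximation is constant comes from
the proof by Miller and Martin \cite{MM} that nonzero $\Delta^0_2$
degrees are hyperimmune.

\begin{proof}
We prove both parts together, putting $Y=\emptyset$ in (a). By
Theorem~\ref{thm:SS} and Lemma~\ref{lem:basic}(3), it is enough to
refute the assumption that $X\oplus Y$ is $Z$-complex for some $Z$.
Under that assumption, Lemma~\ref{lem:basic}(2) gives a strictly
increasing $h\leq_TZ$ such that
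\begin{equation}\label{eq:sum}
K^Z(X\upto h(k))+K^Z(Y\upto h(k))\geq3k-O(1).
\end{equation}
Increasing $F$ preserves recovery points, so we may assume that
$F(t)\geq t$ for all $t$.

Let $t_k$ be the least $t\geq h(k+1)$ such that the strings
$X_s\upto h(k)$, for $t\leq s\leq h(F(t))$, are all equal. It exists
because the approximation converges. Put $j_k=F(t_k)$, so $j_k\geq k$.
The sequences $(t_k)$ and $(j_k)$ are $Z$-computable. Call $k$
\emph{good} if
\begin{enumerate}
\item[(i)] there is an $F$-recovery point $n$ with
  $h(k)\leq n\leq h(k+1)$, and
\item[(ii)] $K^Z(Y\upto h(j_k))<k$.
\end{enumerate}
In case (a), condition (i) holds infinitely often, and (ii) holds almost
always because its left side is $O(\log k)$. In case (b), condition (i)
holds almost always, and (ii) holds infinitely often because $Y$ is not
$Z$-complex. So in both cases there are infinitely many good $k$. Take a
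large one, and let $n$ be as in (i).

Suppose first that $X_{t_k}\upto h(k)=X\upto h(k)$. Then
$K^Z(X\upto h(k))=O(\log k)$. By (ii) and Lemma~\ref{lem:basic}(1), we
also have $K^Z(Y\upto h(k))\leq k+O(\log k)$. This contradicts
\eqref{eq:sum}.

Suppose instead that $X_{t_k}\upto h(k)\neq X\upto h(k)$. Since
$h(k)\leq n\leq t_k$ and $n$ is a recovery point, there is an $s>t_k$
with $X_s\upto n=X\upto n$ and $K(X\upto s)\leq j_k$. Then
$X_s\upto h(k)\neq X_{t_k}\upto h(k)$, so the choice of $t_k$ forces
$s>h(j_k)$. By Lemma~\ref{lem:basic}(1) and (ii),
\[
K^Z(X\upto h(j_k))+K^Z(Y\upto h(j_k))\leq j_k+O(\log j_k)+k
\leq2j_k+O(\log j_k).
\]
This contradicts \eqref{eq:sum} with $j_k$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traceable}]
The set $X$ is itself traceable and $\Delta^0_2$. Fix a computable
approximation, and let $c(t)$ be the least $s>t$ with
$X_s\upto t=X\upto t$. The function $t\mapsto X\upto c(t)$ is total and
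$X$-computable, so $K(X\upto c(t))\leq F(t)$ for some computable $F$.
The choice $s=c(t)$ shows that every $n$ is an $F$-recovery point.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{thm:BGMS}]
We use the argument behind Arslanov's completeness criterion. Let
$X=\Phi^W$, where $W$ is c.e.\ and incomplete. Put $X_s(x)=1$ if
$\Phi_s^{W_s}(x)$ converges to $1$, and $X_s(x)=0$ otherwise. Let $g(n)$
be the least $s\geq n$ at which the computations $\Phi_s^{W_s}(x)$, for
$x<n$, all converge and $W_s$ agrees with $W$ on their use. Then
$g\leq_TW$, and $X_t\upto n=X\upto n$ for $t\geq g(n)$. From $n$ and any
$t\geq g(n)$ we can compute $g(n)$, by putting $W_t$ in place of $W$ in
its definition.

As $W$ does not compute $0'$, infinitely many $n$ enter $0'$ at a stage
$t\geq g(g(n))$. From such an $n$ we can compute $t$, then $g(n)$, and
then $X\upto g(n)=X_t\upto g(n)$. Hence $K(X\upto g(n))\leq n$ for
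infinitely many $n$. Each of these is a recovery point for $F(t)=t$, with
$s=g(n)$. So Theorem~\ref{thm:main}(a) applies.
\end{proof}

We next check that the extension is proper, and mark its limits.

\begin{proposition}\label{prop:sharp}\leavevmode
\begin{enumerate}
\item There is a jump traceable $\Delta^0_2$ set which is not ranked and
  is not computable from any incomplete c.e.\ set.
\item There are low c.e.\ sets $X,Y\in\NCR_1$ with
  $X\oplus Y\notin\NCR_1$.
\item There is a jump traceable $\Delta^0_3$ set outside $\NCR_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a string \emph{extendible} if it has an extension in the class of
Theorem~\ref{thm:perfect}. Using $0'$, compute $0=\ell_0<\ell_1<\cdots$
so that $\ell_{n+1}\geq b(n)$ and each extendible string of length
$\ell_n$ has at least two extendible extensions of length $\ell_{n+1}$.

For (1), we diagonalize in the manner of Yates's construction of a
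$\Delta^0_2$ degree incomparable with all intermediate c.e.\ degrees.
List the pairs $(\Psi_e,V_e)$ consisting of a Turing functional and a
c.e.\ set. At step $n$ we are given an extendible string
$A\upto\ell_n$. An index $e\leq n$ \emph{requires attention} if it has
not yet acted and $\Psi_e^{V_e}(x)$ converges within $\ell_{n+2}$ steps
for every $x<\ell_{n+1}$. The least such $e$ \emph{acts}: we let
$A\upto\ell_{n+1}$ be the leftmost extendible extension different from
$\Psi_e^{V_e}\upto\ell_{n+1}$. If there is no such $e$, we take the
leftmost extendible extension. The set $A$ is jump traceable and
computable from $0'$.

Suppose that $A=\Psi_e^{V_e}$. Then $e$ never acts. Each smaller index
acts at most once, so $e$ requires attention only finitely often. Let
$r(\ell)$ be the largest running time of $\Psi_e^{V_e}(x)$ for $x<\ell$.
This function is nondecreasing and $V_e$-computable, and
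$r(\ell_{n+1})>\ell_{n+2}$ for almost all $n$. Iterating $r$ from a large
enough value gives a function which dominates $b$. So $V_e$ is complete.

In particular, $A$ is a noncomputable $\Delta^0_2$ set, and so has
hyperimmune degree. Cenzer and Smith \cite{CS} proved that every
hyperimmune degree contains an unranked set. Such a set in the degree of
$A$ satisfies (1).

For (2), split $0'$ into low c.e.\ sets $X$ and $Y$ by the Sacks
splitting theorem. Both are in $\NCR_1$ by Theorem~\ref{thm:BGMS}.
Chaitin's $\Omega$ is $1$-random and
$\Omega\leq_{wtt}0'\leq_{wtt}X\oplus Y$, so $X\oplus Y\notin\NCR_1$.

For (3), let $R\leq_T0''$ be $2$-random. Let $A\upto\ell_{n+1}$ be the
leftmost or the rightmost extendible extension of $A\upto\ell_n$,
according to the value of $R(n)$. Then $A$ is jump traceable and
$\Delta^0_3$, and it is $0'$-complex by Lemma~\ref{lem:basic}(3).
\end{proof}

\section{\texorpdfstring{Beyond $\Delta^0_2$}{Beyond Delta-2}}
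\label{sec:beyond}

\subsection{\texorpdfstring{The $\Delta^0_3$ sets}{The Delta-3 sets}}

Proposition~\ref{prop:sharp}(3) shows that Theorem~\ref{thm:traceable}
fails for $\Delta^0_3$ sets. In fact, no hyperarithmetic condition
describes $\NCR_1$ at that level.

\begin{theorem}\label{thm:complete}
Uniformly in a computable tree $T\subseteq\om^{<\om}$, there is a set
$X_T\leq_T0''$ such that $X_T\in\NCR_1$ if and only if $T$ is
well-founded.
\end{theorem}

We will write the bits of a $2$-random sequence along widely separated
finite blocks. An oracle relative to which the result is complex can
bound the distance from each coding location to the next. If $T$ is
well-founded, the oracle can also bound the end of each block, and this
lets it compute $0''$. If $T$ has a path, we use the path to select a
subsequence of the blocks which knows little about the random bits. The
way we force the jump along a tree is adapted from Harrington's work on
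McLaughlin's conjecture; see \cite{Gerdes}.

\begin{proof}
We may assume that $T$ is nonempty. Add to $T$ every sequence which is
pointwise at least as large as a member of $T$ of the same length. The
new tree is computable, and by K\"onig's lemma it has a path only if the
old one does. So we may assume that $T$ is closed under increasing the
entries of its members.

\smallskip\noindent\textbf{The random bits.}
Fix a $2$-random $R\leq_T0''$. By a theorem of Miller \cite{Miller} and
of Nies, Stephan and Terwijn \cite{NST}, there is a constant $\gamma$ for
which
\[
G=\{a:C(R\upto a)\geq a-\gamma\}
\]
is infinite. Note that $G\leq_T0''$. We claim that
\begin{equation}\label{eq:cond}
K(R\upto n\mid a)\geq n-O(\log n)\qquad\text{for all $a\in G$ and all $n$},
\end{equation}
with a constant independent of $a$. For $n\geq a$, this holds because $R$
is $1$-random and $K(a)=O(\log n)$. For $n<a$, let $q$ be a shortest
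description of $R\upto n$ given $a$. Write down self-delimiting codes for
$n$ and $|q|$, then $q$, and then the last $a-n$ bits of $R\upto a$. From
this string we recover $a$, by counting the final bits, and then
$R\upto a$. Thus $a-\gamma\leq|q|+(a-n)+O(\log n)$, which gives
\eqref{eq:cond}.

\smallskip\noindent\textbf{Legal sequences.}
Let $U$ be a universal prefix-free oracle machine, taking oracles in
$\om^\om$. For $\rho\in\om^{<\om}$, let $E(\rho)$ be the set of binary
strings $q$ with $|q|<|\rho|$ such that $U^\rho(q)$ halts within $|\rho|$
steps, making queries only in the domain of $\rho$. This finite set is
computable from $\rho$ and grows as $\rho$ is extended. Say that $q$ is
\emph{new at} $\rho\cat a$ if $q\in E(\rho\cat a)\setminus E(\rho)$.

To each strictly increasing $\rho$ we assign a subsequence $\st(\rho)$,
its \emph{stack}. The empty sequence has the empty stack. To obtain
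$\st(\rho\cat a)$, first form $\st(\rho)\cat a$. If some string is new at
$\rho\cat a$, let $l$ be the least length of such a string, and delete
everything that follows the first entry which is at least $l$. If no
string is new, or no entry is that large, delete nothing.

A strictly increasing $\rho$ is \emph{legal} if $\st(\eta)\cat a\in T$
for every initial segment $\eta\cat a$ of $\rho$. The legal sequences
form a computable tree, and their stacks belong to $T$.

\smallskip\noindent\emph{Claim 1. If $T$ is well-founded, so is the tree
of legal sequences.}

Let $z$ be a path through the tree of legal sequences. We show by
induction on $i$ that, for all large $l$, the first $i$ entries of
$\st(z\upto l)$ exist and do not depend on $l$. Suppose that this holds
for $i$, and call these entries $\si$. Each string is new at most once
along $z$. So eventually every new string has length greater than every
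entry of $\si$. From then on, $\st(z\upto l)\cat z(l)$ has at least $i+1$
entries, and none of the first $i+1$ is deleted. This completes the
induction. The limiting entries form a path through $T$, which proves the
claim.

\smallskip
A legal $\rho$ is \emph{settled} if every string which is new at a legal
proper extension of $\rho$ has length greater than every entry of
$\st(\rho)$. The empty sequence is settled.

Suppose that $\rho$ is settled and $\rho\cat a$ is legal. Put
$\tau_0=\rho\cat a$. Given $\tau_r$, search in a fixed effective order for
a legal proper extension of $\tau_r$ at which some string of length at
most $a$ is new. Let $\tau_{r+1}$ be the first one found. Fewer than
$2^{a+1}$ of these searches succeed. Write $\rho*a$ for the last sequence
obtained. It can be computed from $\rho$ and $a$ using $0'$. It can also
be computed without an oracle from $\rho$, $a$ and the number of
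successful searches.

\smallskip\noindent\emph{Claim 2. The sequence $\rho*a$ is settled, and
its stack is $\st(\rho)\cat a$.}

Since $\rho$ is settled, induction on length shows that every legal
$\tau\supseteq\rho\cat a$ has a stack which extends $\st(\rho)\cat a$. In
particular, $\st(\tau_0)=\st(\rho)\cat a$. At $\tau_{r+1}$, a string of
length at most $a$ is new, so everything after $a$ is deleted. Hence each
$\tau_r$ has stack $\st(\rho)\cat a$. The last one is settled because the
search from it fails. This proves the claim.

\smallskip\noindent\textbf{Construction.}
Fix a computable list $\eta_0,\eta_1,\dots$ in which each member of
$\om^{<\om}$ occurs infinitely often. Using $0''$, we build finite blocks
$I_k\subseteq\om$ and a family $\mathcal F$ of settled sequences.
Initially $\mathcal F$ contains only the empty sequence. At step $k$, let
$a_k$ be the least member of $G$ which exceeds $f(k)$ and all members of
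earlier blocks.
\begin{enumerate}
\item If $\eta_k$ is already in $\mathcal F$ and $\eta_k\cat a_k$ is
  legal, add $\eta_k*a_k$ to $\mathcal F$. Let $I_k$ be the set of
  entries of $\eta_k*a_k$ which are at least $a_k$.
\item Otherwise, let $I_k=\{a_k\}$.
\end{enumerate}
Thus $\min I_k=a_k$, and at each step all entries of members of
$\mathcal F$ lie in the blocks built so far. Let $d_0<d_1<\cdots$ list
$\bigcup_kI_k$, and put
\[
X=X_T=\{2d_j+R(j):j\in\om\}.
\]
Then $X\leq_T0''$, uniformly in $T$.

\smallskip\noindent\textbf{Verification when $T$ is well-founded.}
Suppose that $X$ is $Z$-complex, and take $h$ from
Lemma~\ref{lem:basic}(2). If $d_{j+1}\geq h(d_j)$, then $Z$ can obtain
$X\upto h(d_j)$ from $X\upto(2d_j+2)$ by truncating it or appending
zeros. In that case $K^Z(X\upto h(d_j))\leq2d_j+O(\log d_j)$, which can
happen for only finitely many $j$. By adding a constant to $h$, we obtain
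an increasing $H\leq_TZ$ with $d_{j+1}\leq H(d_j)$ for all $j$.

For $x\in\om$, let $L_x$ be the tree of those legal $\rho$ which satisfy
\[
\rho(0)\leq x\qquad\text{and}\qquad\rho(i+1)\leq\max\{x,H(\rho(i))\}
\]
whenever these entries exist. Each level of $L_x$ is a finite set which
$Z$ can list, uniformly. By Claim~1 and K\"onig's lemma, some level is
empty. Hence $Z$ computes the maximum $N(x)$ of $x$ and all entries of
members of $L_x$.

Suppose that $a_k\leq x$. If (1) applies at step $k$, then
$\eta_k*a_k\in L_x$: its entries up to $a_k$ are at most $x$, and from
$a_k$ onward they are consecutive terms of $(d_j)$. So in either case
$\max I_k\leq N(x)$, and therefore $a_{k+1}\leq H(N(x))$. Iterating
$H\circ N$ from $a_0$ gives a $Z$-computable function which bounds
$k\mapsto a_k$, and hence bounds $f$. Thus $X\leq_T0''\leq_TZ$, which is
impossible for a $Z$-complex set. We conclude that $X\in\NCR_1$.

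\smallskip\noindent\textbf{Verification when $T$ has a path $y$.}
We choose $\rho_i\in\mathcal F$ and $c_i\in G$ so that $c_i\geq y(i)$ and
$\st(\rho_i)=\langle c_0,\dots,c_{i-1}\rangle$. Let $\rho_0$ be empty.
Given $\rho_i$, take a step $k$, after $\rho_i$ has entered $\mathcal F$,
with $\eta_k=\rho_i$ and $a_k\geq y(i)$. By the closure property of $T$,
the sequence $\rho_i\cat a_k$ is legal. Put $c_i=a_k$ and
$\rho_{i+1}=\rho_i*c_i$. Then $\rho_{i+1}\in\mathcal F$, and it has the
required stack by Claim~2. Let $Z=\bigcup_i\rho_i$. This is an infinite
subsequence of $(d_j)$, and all of its initial segments are legal.

Let $q$ be a shortest string with $U^Z(q)=R\upto n$, and let $i$ be least
with $|q|\leq c_i$. We have $q\in E(Z\upto l)$ for all large $l$. Since
$\rho_{i+1}$ is settled, it follows that $q\in E(\rho_{i+1})$. So we can
compute $R\upto n$ from $\rho_i$, $c_i$ and $q$ without an oracle:
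generate the sequences $\tau_r$ in the definition of $\rho_i*c_i$ until
$q\in E(\tau_r)$, and output $U^{\tau_r}(q)$.

In turn, $\rho_i$ is computable from the list of pairs $(c_j,r_j)$ for
$j<i$, where $r_j<2^{c_j+1}$ is the number of successful searches in the
definition of $\rho_j*c_j$. As $c_0<\dots<c_{i-1}<|q|$, there are at most
$|q|$ pairs, and each takes $O(|q|)$ bits. Together with
\eqref{eq:cond}, this gives
\[
n-O(\log n)\leq K(R\upto n\mid c_i)\leq O(|q|^2+1).
\]
Thus there is an $\varepsilon>0$ such that
$K^Z(R\upto n)\geq\varepsilon\sqrt n$ for almost all $n$, and so $R$ is
$Z$-complex.

Finally, $Z(n)\geq d_n$. Hence $X\upto2Z(n)$ contains the first $n$
elements of $X$, whose parities are the bits of $R\upto n$. By
Lemma~\ref{lem:basic}(3), $X$ is $Z$-complex, and so $X\notin\NCR_1$.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item The set of $e$ such that $\Phi_e^{0''}$ is a member of $\NCR_1$ is
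  $\Pi^1_1$-complete.
\item If $\varphi$ is a $\Pi^1_1$-norm on $\NCR_1$ and $Y\in\NCR_1$, then
  $\varphi(X)>\varphi(Y)$ for some $\Delta^0_3$ set $X\in\NCR_1$.
\item There is a $\Delta^0_3$ set which is $1$-random for a continuous
  measure, but not relative to any hyperarithmetic representation of a
  continuous measure.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\NCR_1$ is $\Pi^1_1$, and well-foundedness of computable trees
is $\Pi^1_1$-complete. This gives (1).

For (2), the class $\{X\in\NCR_1:\varphi(X)\leq\varphi(Y)\}$ is
$\Delta^1_1$ in $Y$, and hence $\Delta^1_1$ because $Y$ is
hyperarithmetic. By (1), it cannot contain all $\Delta^0_3$ members of
$\NCR_1$.

If (3) failed, then $T$ would have a path exactly when $X_T$ is
$1$-random relative to some hyperarithmetic representation of a
continuous measure. By Kleene's theorem on quantification over the
hyperarithmetic sets, this condition is $\Pi^1_1$. That contradicts the
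$\Pi^1_1$-completeness of well-foundedness.
\end{proof}

\subsection{\texorpdfstring{Degrees contained in $\NCR_1$}{Degrees
contained in NCR-1}}

Theorems~\ref{thm:BGMS} and~\ref{thm:traceable} place entire lower cones
of degrees inside $\NCR_1$, all of them below $0'$. Downey's completely
ranked degree \cite{Downey} is another example of a degree contained in
$\NCR_1$. The next theorem produces such cones throughout the
hyperarithmetic hierarchy. Its proof modifies that of the
hyperimmune-free basis theorem of Jockusch and Soare \cite{JS}.

\begin{theorem}\label{thm:transfer}
To each $B\in2^\om$ one can assign a set $A_B$ of hyperimmune-free degree
with the following properties.
\begin{enumerate}
\item $A_B\oplus0''\equiv_TB\oplus0''$, uniformly in $B$.
\item For every $Z$, the set $A_B$ is $Z$-complex if and only if
  $Z\geq_T0''$ and $B$ is $Z$-complex.
\end{enumerate}
\end{theorem}

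\begin{proof}
Let $M=\{s:(\exists t>s)\,e_t<e_s\}$ be Dekker's deficiency set for our
enumeration of $0'$. It is c.e.\ and noncomputable, so a Friedberg
splitting partitions it into two computably inseparable c.e.\ sets. Let
$P$ be the class of sets which contain the first and are disjoint from
the second. This is a nonempty $\Pi^0_1$ class without computable members.
We claim that
\begin{equation}\label{eq:small}
K(A\upto b(n))\leq n+O(\log n)\qquad\text{for all }A\in P.
\end{equation}
The number $b(n)$ is computable from $n$ and the size of $0'\cap[0,n)$. A
number $s<b(n)$ is in $M$ exactly when $e_t<e_s$ for some $t$ with
$s<t<b(n)$. If it is not in $M$, then $e_s<n$. So we can find
$M\upto b(n)$, and at most $n$ numbers below $b(n)$ lie outside $M$. The
values of $A$ on $M$ are found by enumerating the two halves of $M$. The
remaining values take at most $n$ bits, which proves \eqref{eq:small}.

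\smallskip\noindent\textbf{Construction.}
Using $0''$, we define nonempty $\Pi^0_1$ classes
$Q_\si\subseteq P_\si\subseteq P$ and strings $\theta(\si)$, for
$\si\in2^{<\om}$. Begin with $P_{\langle\rangle}=P$. Suppose that $P_\si$
is given and $|\si|=k$.
\begin{enumerate}
\item[(i)] If $\{A\in P_\si:\Phi_k^A(x)\text{ diverges}\}$ is nonempty
  for some $x$, let $Q_\si$ be this class for the least such $x$.
  Otherwise let $Q_\si=P_\si$.
\item[(ii)] Let $\theta(\si)$ be the shortest initial segment of the
  leftmost member of $Q_\si$ which has length at least $f(k)$ and both of
  whose one-bit extensions extend to members of $Q_\si$. It exists because
  an isolated member of $Q_\si$ would be computable.
\item[(iii)] For $i<2$, let $P_{\si\cat i}$ consist of the members of
  $Q_\si$ which extend $\theta(\si)\cat i$.
\end{enumerate}
Put $A=A_B=\bigcup_k\theta(B\upto k)$ and $\ell_k=|\theta(B\upto k)|$.
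Then $A$ lies in every $Q_{B\upto k}$, the sequence $(\ell_k)$ is strictly
increasing, and $\ell_k\geq f(k)$.

\smallskip\noindent\textbf{Verification.}
If $\Phi_k^A$ is total, then by (i), $\Phi_k$ is total on $P_{B\upto k}$.
Compactness then gives a computable bound for $\Phi_k^A$. So $A$ has
hyperimmune-free degree.

With oracle $0''$, we can compute $A\upto n$ from $B\upto n$, and
$B\upto n$ from $n$ and $A\upto\max_{|\si|=n}|\theta(\si)|$. This proves
(1). By Lemma~\ref{lem:basic}(3), it also proves (2) for $Z\geq_T0''$. It
remains to show that if $A$ is $Z$-complex, then $Z\geq_T0''$.

Take $h$ from Lemma~\ref{lem:basic}(2). By \eqref{eq:small} and
Lemma~\ref{lem:basic}(1), $h$ dominates $b$. Hence $Z\geq_T0'$. Now
consider the following data: the string $A\upto(\ell_k+1)$, the set
$\{\ell_0,\dots,\ell_k\}$, and $k+2$ bits telling which case of (i)
occurs at $B\upto0,\dots,B\upto(k+1)$. They take
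$3\ell_k+O(\log\ell_k)$ bits. When the first case of (i) is known to
occur, $0'$ can find the least $x$. So from these data $0'$ computes an
index for $Q_{B\upto(k+1)}$, and then its leftmost member, which extends
$A\upto\ell_{k+1}$. Consequently, if $h(2\ell_k)\leq\ell_{k+1}$, then
\[
K^Z(A\upto h(2\ell_k))\leq3\ell_k+O(\log\ell_k).
\]
For almost all $k$, the left side is at least $6\ell_k$. Hence
$\ell_{k+1}<h(2\ell_k)$ for almost all $k$. By iterating $x\mapsto h(2x)$
from a large enough value, $Z$ computes a function which dominates
$k\mapsto\ell_k$, and therefore $f$. Thus $Z\geq_T0''$.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item For every hyperarithmetic $S$ there is a set $A$ such that
  $S\leq_TA\oplus0''$ and every set computable from $A$ is in $\NCR_1$.
  In particular, the degrees contained in $\NCR_1$ have no
  hyperarithmetic upper bound.
\item The set of $e$ such that $\Phi_e^{0^{(4)}}$ is a set whose Turing
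  degree is contained in $\NCR_1$ is $\Pi^1_1$-complete. The same holds
  with ``meets'' in place of ``is contained in''.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall that if $A$ has hyperimmune-free degree, then every set computable
from $A$ is truth-table reducible to $A$. By Lemma~\ref{lem:basic}(3), if
such a degree meets $\NCR_1$, then it and all degrees below it are
contained in $\NCR_1$.

For (1), choose $B\in\NCR_1$ which computes $S$. By
Theorems~\ref{thm:SS} and~\ref{thm:transfer}, we have $A_B\in\NCR_1$ and
$S\leq_TA_B\oplus0''$.

For (2), both sets are $\Pi^1_1$, because quantification over a Turing
degree is quantification over indices. Relativize the proof of
Theorem~\ref{thm:complete} to $0''$. Uniformly in a computable tree $T$,
this gives a set $B\leq_T0^{(4)}$ such that $T$ has a path if and only if
$B$ is $Z$-complex for some $Z\geq_T0''$. By
Theorem~\ref{thm:transfer}, $A_B\leq_T0^{(4)}$ uniformly, and
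$A_B\in\NCR_1$ exactly when $T$ is well-founded. The degree of $A_B$ is
therefore contained in $\NCR_1$ if $T$ is well-founded, and is disjoint
from $\NCR_1$ otherwise.
\end{proof}

\end{document}
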